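\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ir}{\textup{ir}}
\newcommand{\kr}{\textup{kr}}
\newcommand{\fr}{\textup{fr}}
\newcommand{\lr}{\textup{lr}}
\newcommand{\blr}{\textup{blr}}
\newcommand{\wscl}{\textup{w}^*\textup{-cl}}
\renewcommand{\epsilon}{\varepsilon}

\title[Haar null convex sets and the second dual]{A Short Proof of the Bidual Characterisation of Haar Null Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B20 (primary), 52A07 (secondary)}
\keywords{Haar null set, weak$^*$ closure, loose radius, random series}

\begin{document}

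\begin{abstract}
Ravasini proved that a closed, convex subset of a separable Banach space is Haar null exactly when its weak$^*$ closure in the second dual contains no ball of positive radius. We give a short, self-contained proof of this theorem, including its quantitative form. A separation argument in $\R^n$ produces random vectors which stay away from the set on average, and the law of a sum of such vectors vanishes on all its translates. The earlier characterisation by translates of compact sets, on which the original proof rests, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}
Following Christensen \cite{chr}, one calls a Borel subset $E$ of a separable Banach space $X$ \emph{Haar null} when some Borel probability measure on $X$ vanishes on all translates of $E$, and \emph{Haar positive} otherwise. In finite dimension the Haar null sets are the Lebesgue null ones, so a closed, convex set is Haar positive precisely when it has an interior point. Matou\v{s}kov\'{a} extended this last statement to separable superreflexive spaces in \cite{mat1} and to separable reflexive spaces in \cite{mat3}. It fails in every separable nonreflexive space. Background can be found in \cite{bl}, Chapter 6.

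The general case was settled by Ravasini in two papers. The first one, \cite{rav1}, yields the following criterion.

\begin{theo}
\label{theo:compact}
A closed, convex subset $C$ of a separable Banach space $X$ is Haar positive if and only if, for some $r>0$, each compact subset of $rB_X$ lies in a translate of $C$.
\end{theo}

\noindent Its proof builds an auxiliary Banach space of null sequences and shows, by estimating an adjoint operator, that this space is all of $c_0(X)$. Along the way it uses the Steinhaus property, Matou\v{s}kov\'{a}'s criterion for Haar positivity from \cite{mat2}, Grothendieck's compactness principle and a characterisation of compactivorous sets. The second paper, \cite{rav2}, starts from Theorem \ref{theo:compact}, compares several radii of $C$, and concludes that $C$ is Haar positive if and only if its weak$^*$ closure in $X^{**}$ has an interior point for the norm topology.

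Here we prove the theorem of \cite{rav2} directly, without Theorem \ref{theo:compact} or any of the tools just listed. We need only the Hahn--Banach, Banach--Alaoglu and Goldstine theorems and the inner regularity of measures. Section \ref{sec:lemmas} contains three lemmas. The main point is to work with the \emph{average} distance from $C$ of a translated finite set. A single lower bound for it (Lemma \ref{lemma:mean}) both identifies the radius of the largest ball in the weak$^*$ closure and produces a measure vanishing on all translates of $C$ (Lemma \ref{lemma:null}). The theorem is stated and deduced in Section \ref{sec:main}, where we also recover Theorem \ref{theo:compact} and remove a factor $2$ from the comparison of radii in \cite{rav2}. Section \ref{sec:haus} recovers the application to the Hausdorff metric.

Several ingredients have earlier sources. The separation in Lemma \ref{lemma:mean} is the usual argument for the minimax theorem (see \cite{fan}). Finitely supported test measures are used in \cite{mat3}, and measures carried by vectors which norm given functionals up to a constant appear in \cite{rav1}, Section 3. Convolving measures with shrinking supports is a standard way to show that a set is Haar null (compare \cite{mat2}). Lemma \ref{lemma:compact} is the Banach--Dieudonn\'{e} type iteration of \cite{rav2}, Theorem 2.1, which goes back to work of Matou\v{s}kov\'{a}, with a free parameter in place of the ratio $1/2$. The passage to $X^n$ in the proof of Theorem \ref{theo:main} is also taken from \cite{rav2}.

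Throughout, $X\neq\{0\}$ is a real Banach space, regarded as a subspace of $X^{**}$, with closed unit ball $B_X$ and unit sphere $S_X$. It is separable only when we say so. The letter $C$ denotes a nonempty, closed, convex subset of $X$, and $\wscl(C)$ is its weak$^*$ closure in $X^{**}$. For $x\in X$ and $f\in X^*$ we write
\[ d(x)=\inf_{c\in C}\|x-c\|,\qquad h_C(f)=\sup_{c\in C}f(c). \]

\section{Random and compact translations}
\label{sec:lemmas}
Fix $\rho>0$. We use two radii from \cite{rav2}. The \emph{inner radius} $\ir(\wscl(C),\rho)$ is the supremum of the numbers $r\geq0$ such that $z+rB_{X^{**}}\subseteq\wscl(C)$ for some $z\in\rho B_{X^{**}}$. The \emph{loose radius} $\lr(C,\rho)$ is the supremum of the numbers $r\geq 0$ such that
\begin{equation}
\label{eq:loose}
\inf_{y\in\rho B_X}\,\max_{u\in F}\,d(y+u)=0\quad\text{for every nonempty finite }F\subseteq rB_X.
\end{equation}
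We put $\sup\varnothing=-\infty$, a convention which matters only in the case $r=0$ below. Since $F$ can be shrunk slightly and $d$ is $1$-Lipschitz, $\lr(C,\rho)\geq r$ is equivalent to \eqref{eq:loose}.

By the separation theorem for the weak$^*$ topology, $\wscl(C)$ consists of those $z\in X^{**}$ with $z(f)\leq h_C(f)$ for all $f\in S_{X^*}$. Consequently,
\begin{equation}
\label{eq:ball}
z+rB_{X^{**}}\subseteq\wscl(C)\iff h_C(f)-z(f)\geq r\ \text{ for all }f\in S_{X^*}.
\end{equation}

\begin{lemma}
\label{lemma:mean}
Let $\rho>0$ and $r\geq0$, and suppose that $\wscl(C)$ contains no ball $z+rB_{X^{**}}$ with $\|z\|\leq\rho$. Then for every $t\geq0$ there is a random vector $\xi$, taking finitely many values in $tB_X$, such that
\[ \inf_{y\in\rho B_X}\E\,d(y+\xi)>t-r. \]
\end{lemma}
\begin{proof}
By \eqref{eq:ball}, the weak$^*$ open sets $\{z:h_C(f)-z(f)<r\}$, where $f\in S_{X^*}$ and $h_C(f)<\infty$, cover the weak$^*$ compact ball $\rho B_{X^{**}}$. Let $f_1,\dots,f_n$ give a finite subcover. Then the compact, convex set
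\[ \bigl\{\bigl(h_C(f_j)-z(f_j)\bigr)_{j=1}^n\,:\,z\in\rho B_{X^{**}}\bigr\}\subseteq\R^n \]
misses the orthant $[r,\infty)^n$. Separate the two sets strictly by a linear form which is larger on the orthant. Its coefficients $\lambda_j$ are nonnegative, as it is bounded below there, and we normalise them to have sum $1$. Its minimum on the orthant is then $r$, so for some $\delta>0$
\[ \sum_{j=1}^n\lambda_j\bigl(h_C(f_j)-f_j(y)\bigr)\leq r-2\delta\quad\text{for all }y\in\rho B_X. \]
Choose $u_j\in tB_X$ with $f_j(u_j)\geq t-\delta$, and let $\xi$ have law $\sum_j\lambda_j\delta_{u_j}$. Since $d\geq f_j-h_C(f_j)$ on $X$, every $y\in\rho B_X$ satisfies
\[ \E\,d(y+\xi)\geq\sum_{j=1}^n\lambda_j\bigl(f_j(u_j)+f_j(y)-h_C(f_j)\bigr)\geq t-r+\delta. \qedhere \]
\end{proof}

\begin{lemma}
\label{lemma:null}
If $\wscl(C)$ has empty norm interior, then some Borel probability measure on $X$ vanishes on all translates of $C$.
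\end{lemma}
\begin{proof}
For each $n\geq1$, Lemma \ref{lemma:mean} with $\rho=n$, $r=4^{-n}$ and $t=3\cdot4^{-n}$ gives a finitely valued random vector $\xi_n$ such that
\begin{equation}
\label{eq:xi}
\|\xi_n\|\leq3\cdot4^{-n},\qquad\E\,d(y+\xi_n)\geq2\cdot4^{-n}\quad\text{for all }y\in nB_X.
\end{equation}
Take the $\xi_n$ independent, by realising them on a product of finite probability spaces, and let $S=\sum_{n\geq1}\xi_n$. This is a continuous function on the product, so its law is a Borel probability measure. We fix $x\in X$ and show that $\P(x+S\in C)=0$. For $n\geq0$ put
\[ Y_n=x+\xi_1+\dots+\xi_n,\qquad D_n=4^nd(Y_n),\qquad A_n=\{D_n\leq1\}. \]
As $\|x+S-Y_n\|\leq4^{-n}$, the event $\{x+S\in C\}$ is contained in every $A_n$. As $d$ is $1$-Lipschitz, $|D_n-4D_{n-1}|\leq3$. Hence $A_n\subseteq A_{n-1}$, and $D_n\leq7$ on $A_{n-1}$.

Let $n\geq\|x\|+1$, so that $\|Y_{n-1}\|\leq n$. The vector $Y_{n-1}$ determines $A_{n-1}$ and is independent of $\xi_n$. Applying \eqref{eq:xi} to each of its values, we get
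\[ 2\,\P(A_{n-1})\leq\E\bigl(D_n\mathbf{1}_{A_{n-1}}\bigr)\leq\P(A_n)+7\bigl(\P(A_{n-1})-\P(A_n)\bigr). \]
Thus $\P(A_n)\leq\frac56\,\P(A_{n-1})$ for all large $n$, and $\P(A_n)\to0$.
\end{proof}

\begin{lemma}
\label{lemma:compact}
Suppose that $\lr(C,\rho)\geq r>0$, and let $0<q<1$. For every compact set $K\subseteq rB_X$ there is $y\in\rho B_X$ with $y+(1-q)K\subseteq C$.
\end{lemma}
\begin{proof}
We may assume $K\neq\varnothing$. Put $K_0=K$. Given a nonempty compact set $K_n\subseteq rB_X$, apply \eqref{eq:loose} to a finite $(qr/2)$-net of $K_n$. This gives $y_n\in\rho B_X$ and a finite set $G_n\subseteq C$ such that each point of $y_n+K_n$ is within $qr$ of $G_n$. The set
\[ K_{n+1}=rB_X\cap q^{-1}(y_n+K_n-G_n) \]
is then compact, and $y_n+K_n\subseteq C+qK_{n+1}$.

Let $y=(1-q)\sum_{n\geq0}q^ny_n\in\rho B_X$. Starting from any $u_0\in K$, choose successively $u_{n+1}\in K_{n+1}$ so that $c_n=y_n+u_n-qu_{n+1}$ lies in $C$. The sequences $(u_n)$ and $(c_n)$ are bounded and $C$ is closed and convex, so by telescoping
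\[ y+(1-q)u_0=(1-q)\sum_{n\geq0}q^nc_n\in C. \qedhere \]
\end{proof}

\section{Balls in the weak$^*$ closure}
\label{sec:main}
The next statement is Theorem 3.1 of \cite{rav2}.

\begin{theo}
\label{theo:main}
For a nonempty, closed, convex subset $C$ of a Banach space $X$ and numbers $\rho>0$ and $r\geq0$, these three conditions are equivalent:
\begin{enumerate}
\item $\lr(C,\rho)\geq r$;
\item each finite set $F\subseteq rB_X$ satisfies $z+F\subseteq\wscl(C)$ for some $z\in\rho B_{X^{**}}$;
\item $z+rB_{X^{**}}\subseteq\wscl(C)$ for some $z\in\rho B_{X^{**}}$.
\end{enumerate}
Hence $\lr(C,\rho)=\ir(\wscl(C),\rho)$. Moreover, when $X$ is separable, $C$ is Haar positive if and only if $\wscl(C)$ has nonempty norm interior.
\end{theo}
\begin{proof}
(1)$\Rightarrow$(3). If (3) fails, take $\xi$ from Lemma \ref{lemma:mean} with $t=r$. A maximum is at least an average, so the set of values of $\xi$ violates \eqref{eq:loose}.

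(3)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(1). Let $F=\{u_1,\dots,u_n\}\subseteq rB_X$, take $z$ as in (2), and consider the convex set
\[ E=\{(c_1-y,\dots,c_n-y)\,:\,c_1,\dots,c_n\in C,\ y\in\rho B_X\}\subseteq X^n. \]
We have $z+u_j\in\wscl(C)$ for each $j$, and $z\in\wscl(\rho B_X)$ by Goldstine's theorem. Subtracting, we see that $(u_1,\dots,u_n)$ is in the weak$^*$ closure of $E$ in $(X^{**})^n$. This point belongs to $X^n$, so it is in the weak closure of $E$, which by convexity is the norm closure. This is \eqref{eq:loose}.

The equality of the radii follows from (1)$\Leftrightarrow$(3). Now let $X$ be separable. If $\wscl(C)$ has empty norm interior, then $C$ is Haar null by Lemma \ref{lemma:null}. Otherwise (3), and hence (1), holds for some $\rho,r>0$. By Lemma \ref{lemma:compact} with $q=1/2$, every compact set contained in a ball of radius $r/2$ lies in a translate of $C$. By separability and inner regularity, each Borel probability measure on $X$ gives positive mass to such a compact set. Therefore $C$ is Haar positive.
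\end{proof}

The last paragraph also proves Theorem \ref{theo:compact}. Indeed, if $C$ is Haar positive, then $\wscl(C)$ contains a ball and all small compact sets lie in translates of $C$. The converse is the inner regularity argument just given.

Two further radii are considered in \cite{rav2}. The \emph{compact radius} $\kr(C,\rho)$ is the supremum of those $r\geq0$ for which each compact subset of $rB_X$ is moved into $C$ by some vector of $\rho B_X$. The \emph{finite radius} $\fr(C,\rho)$ is defined in the same way with finite subsets. Theorem 2.1 of \cite{rav2} compares them with $\lr(C,\rho)$ up to a factor $2$. This factor can be dropped.

\begin{cor}
If $\lr(C,\rho)>0$, then
\[ \kr(C,\rho)=\fr(C,\rho)=\lr(C,\rho)=\ir(\wscl(C),\rho). \]
\end{cor}
\begin{proof}
The definitions give $\kr(C,\rho)\leq\fr(C,\rho)\leq\lr(C,\rho)$. Lemma \ref{lemma:compact} gives $\kr(C,\rho)\geq(1-q)r$ whenever $0<r<\lr(C,\rho)$ and $0<q<1$. Let $q\to0$ and $r\to\lr(C,\rho)$, and apply Theorem \ref{theo:main}.
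\end{proof}

\section{Limits in the Hausdorff metric}
\label{sec:haus}
Let $\mathcal{C}(X)$ be the family of nonempty, bounded, closed, convex subsets of $X$, with the Hausdorff metric $d_\textup{H}$. For $C\in\mathcal{C}(X)$ put $\blr(C)=\sup_{\rho>0}\lr(C,\rho)$. Formula \eqref{eq:ball} also shortens the proof of Theorem 4.4 of \cite{rav2}.

\begin{theo}
For all $C,D\in\mathcal{C}(X)$ we have $|\blr(C)-\blr(D)|\leq d_\textup{H}(C,D)$. If $X$ is separable, the Haar null members of $\mathcal{C}(X)$ form a closed subset.
\end{theo}
\begin{proof}
By Theorem \ref{theo:main} and \eqref{eq:ball},
\[ \blr(C)=\sup_{z\in X^{**}}\,\inf_{f\in S_{X^*}}\bigl(h_C(f)-z(f)\bigr). \]
The inequality follows because $|h_C-h_D|\leq d_\textup{H}(C,D)$ on $S_{X^*}$. If $X$ is separable, Theorem \ref{theo:main} identifies the Haar null members of $\mathcal{C}(X)$ with the zeros of $\blr$.
\end{proof}

\begin{thebibliography}{9}
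\bibitem{bl} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.
\bibitem{chr} J.~P.~R.~Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.
\bibitem{fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.
\bibitem{mat1} E.~Matou\v{s}kov\'{a}, \emph{Convexity and Haar null sets}, Proc. Amer. Math. Soc. 125 (1997), 1793--1799.
\bibitem{mat2} E.~Matou\v{s}kov\'{a}, \emph{The Banach--Saks property and Haar null sets}, Comment. Math. Univ. Carolin. 39 (1998), 71--80.
\bibitem{mat3} E.~Matou\v{s}kov\'{a}, \emph{Translating finite sets into convex sets}, Bull. London Math. Soc. 33 (2001), 711--714.
\bibitem{rav1} D.~Ravasini, \emph{Haar null closed and convex sets in separable Banach spaces}, arXiv:2110.05250.
\bibitem{rav2} D.~Ravasini, \emph{A topological characterisation of Haar null convex sets}, arXiv preprint, October 2022.
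\end{thebibliography}

\end{document}
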